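\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\gp}[1]{\mathbf{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cc}{\mathrm{C}_c^{\infty}}
\newcommand{\VH}{\mathcal{VH}}
\newcommand{\Four}{\mathfrak{F}}
\newcommand{\Zf}{\mathrm{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
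\newcommand{\Norm}[1]{\lVert #1 \rVert}

\title[Voronoi--Hankel and $\pi$-Fourier Transforms]{A Short Proof of the Equivalence of Voronoi--Hankel and $\pi$-Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a local field. By a theorem of Shen--Wu, the Voronoi--Hankel transform of a generic irreducible representation $\pi$ of $\GL_n(\F)$ agrees, domain included, with the $\pi$-Fourier transform of Jiang--Luo. We give a short proof which treats all local fields together. A partial Fourier transform in $n-1$ rows attaches a Schwartz function on matrices to each test function on $\SL_n(\F)$, and two Fourier inversions then match the functions as well as their transforms. No comparison of local factors is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Result}

Let $\F$ be a local field of any characteristic, with module $\abs{\cdot}$ and a non-trivial additive character $\psi$. Consider an irreducible admissible generic representation $\pi$ of $\GL_n(\F)$. It is taken to be smooth, and Casselman--Wallach if $\F$ is archimedean. It need not be unitary.

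Each of the two classical theories of the standard $L$-function provides a space of functions on $\F^{\times}$ and a transform on it. The Rankin--Selberg theory for $\GL_n \times \GL_1$ \cite{JPS79, JPS83, J09} starts from Whittaker functions. It gives the space $\VH(\pi)$ and the \emph{Voronoi--Hankel transform} $\VH_{\pi}$ of Shen--Wu \cite{SW26}. Its local functional equation, for a character $\chi$ of $\F^{\times}$, reads
\begin{equation} \label{eq: RSFE}
\int_{\F^{\times}} \VH_{\pi}(\varphi)(t) \chi^{-1}(t) \abs{t}^{-s} \ud^{\times} t = \gamma(s, \pi \times \chi, \psi) \int_{\F^{\times}} \varphi(t) \chi(t) \abs{t}^{s} \ud^{\times} t.
\end{equation}
The Godement--Jacquet theory \cite{GJ72} starts from matrix coefficients and Schwartz functions on $\Mat_n(\F)$. It gives the space $\Sch_{\pi}(\F^{\times})$ and the \emph{$\pi$-Fourier transform} $\Four_{\pi}$ of Jiang--Luo \cite{JiL22, JiL23}, with
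\begin{equation} \label{eq: GJFE}
\int_{\F^{\times}} \Four_{\pi}(\phi)(t) \chi^{-1}(t) \abs{t}^{\frac12-s} \ud^{\times} t = \gamma(s, \pi \otimes \chi, \psi) \int_{\F^{\times}} \phi(t) \chi(t) \abs{t}^{s-\frac12} \ud^{\times} t.
\end{equation}
Both equations are understood by meromorphic continuation, and each determines its transform. The definitions are recalled in \S \ref{sec: Defs}. Our purpose is to give a simpler proof of \cite[Theorem 1.1]{SW26}.

\begin{theorem} \label{thm: Main}
(1) We have $\Sch_{\pi}(\F^{\times}) = \abs{\cdot}^{1/2} \cdot \VH(\pi)$.

\noindent (2) For every $\varphi \in \VH(\pi)$ we have $\Four_{\pi}(\abs{\cdot}^{1/2} \varphi) = \abs{\cdot}^{-1/2} \cdot \VH_{\pi}(\varphi)$.
\end{theorem}

\subsection{Earlier Proofs and Method}

We know of two earlier approaches. Jiang--Li \cite[Proposition 3.1]{JLi25} compare the Mellin transforms of the two spaces. As completed by Jiang--Luo--Shen--Wu \cite[Appendix A]{SW26}, this uses the equality of the $L$-factors of the two theories, test vectors in both, and two Paley--Wiener theorems. Shen--Wu \cite[\S 3 \& \S 4]{SW26} work with a measure $\rho_{\Phi}$ on $\SL_n(\F)$, which Jacquet--Piatetski-Shapiro--Shalika \cite[\S 4]{JPS79} attach to a Schwartz function $\Phi$. They construct enough $\Phi$ with prescribed $\rho_{\Phi}$, separately for archimedean and non-archimedean $\F$, with the help of several lemmas of \cite{JPS79}. They then obtain (2) by quoting from \cite{JPS79, JS90, J09} the equality
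\begin{equation} \label{eq: Gamma}
\gamma(s, \pi \times \chi, \psi) = \gamma(s, \pi \otimes \chi, \psi).
\end{equation}

Our main point is to prescribe a simpler object than $\rho_{\Phi}$. Take the Fourier transform of $\Phi$ in its first $n-1$ rows, and restrict it to a single orbit of $\SL_n(\F)$. The resulting function $\Phi^{\sharp}$ can be any test function on that orbit, since a test function on a submanifold extends to the ambient space. One Fourier inversion expresses the Godement--Jacquet integrals of $\Phi$ in terms of $\Phi^{\sharp}$, and a second one does the same for $\widehat{\Phi}$. This gives one inclusion in (1) together with all of (2), and is done in \S \ref{sec: VHtoS}. The other inclusion is a direct computation, done in \S \ref{sec: StoVH}.

\begin{remark}
Beyond the definitions, we quote two general theorems on smooth representations of real groups, due to Dixmier--Malliavin and Casselman--Wallach. They are stated in \S \ref{sec: Facts}, and \cite{SW26} uses both as well. We quote nothing that compares the two theories. In particular \eqref{eq: Gamma} is now a consequence, since Theorem \ref{thm: Main} identifies the integrals in \eqref{eq: RSFE} with those in \eqref{eq: GJFE}.
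\end{remark}

\begin{remark}
Several ingredients are not new, although we prove them in full. Lemma \ref{lem: Exchange} is the usual exchange of roots from \cite[\S 4.1]{JPS79} and \cite[\S 6]{J09}. Proposition \ref{prop: Iwasawa} is the computation behind $\rho_{\Phi}$, carried out on one fibre of the determinant. The idea of deducing \eqref{eq: RSFE} from \eqref{eq: GJFE} by Fourier inversion also goes back to \cite[\S 4]{JPS79}. Lemma \ref{lem: Dual} and the smoothing in Corollary \ref{cor: VHtoS} follow \cite{SW26}. The conjugation in Corollary \ref{cor: StoVH} appears there for non-archimedean $\F$; using it for all $\F$ removes the need to compare Schwartz spaces on $\GL_n$ and $\SL_n$. For $n=2$ the function $\Phi^{\sharp}$ is familiar from the Weil representation, and Dor \cite{Do20} identifies the two spaces of zeta integrals in that rank. Similar partial Fourier transforms occur in the treatment of Godement sections in \cite{J09}.
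\end{remark}

\section{Preliminary}

\subsection{Notation and Convention}

Write $\gp{G} = \GL_n(\F)$ and $\gp{H} = \SL_n(\F)$. Let $\gp{N}$ be the upper triangular unipotent subgroup, $E_{i,k}$ the matrix units, and $a(t) = \diag(t,1,\dots,1)$. Affine spaces of matrices, including $\gp{N}$, carry the product of the $\psi$-self-dual measures in their free entries. We put
$$ \theta(X) := \psi(X_{1,2} + \cdots + X_{n-1,n}), \qquad \widehat{\Phi}(X) := \int_{\Mat_n(\F)} \Phi(Y) \psi(\Tr(XY)) \ud Y $$
for \emph{every} $X \in \Mat_n(\F)$ and every $\Phi$ in the Schwartz--Bruhat space $\Sch(\Mat_n(\F))$. The restriction of $\theta$ to $\gp{N}$ is a character. For $0 \leq j \leq n-1$ and $x \in \F^j$ we put
$$ l(x) := 1 + x_1 E_{2,1} + \cdots + x_j E_{j+1,1}. $$
A Haar measure on $\gp{H}$ is fixed and transported to each fibre $\gp{G}_t = a(t)\gp{H}$ of the determinant. Translations on either side and inversion respect this family of measures.

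Let $V$ be the space of $\pi$, and $\widetilde{V}$ that of its smooth contragredient. Fix a non-zero continuous functional $\lambda$ on $V$ with $\lambda \circ \pi(u) = \theta(u) \lambda$ for $u \in \gp{N}$, and write $W_v(g) := \lambda(\pi(g)v)$.

For archimedean $\F$, let $\Norm{g}$ be $1$ plus the largest absolute value of an entry of $g$ or $g^{-1}$. The Fr\'echet space $V$ has \emph{moderate growth}: for each continuous semi-norm $p$ there are another one $q$ and $A>0$ with $p(\pi(g)v) \leq \Norm{g}^A q(v)$. The same holds for $\Sch(\Mat_n(\F))$ under left and right translation. Let $\Sch(\gp{G})$ be the convolution algebra of smooth functions all of whose invariant derivatives are $O(\Norm{g}^{-A})$ for every $A$.

For non-archimedean $\F$, put $\Sch(\gp{G}) = \Cc(\gp{G})$. All $V$-valued integrals below are then finite sums, and remarks on continuity and growth may be ignored.

\subsection{Two Facts on Smooth Representations}
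\label{sec: Facts}

The following hold for archimedean $\F$. Their analogues for smooth representations of totally disconnected groups are immediate from the definitions.
\begin{itemize}
\item[(DM)] In a continuous representation $\rho$ of a Lie group $R$ on a Fr\'echet space, each smooth vector is a finite sum of vectors $\rho(f)v$ with $f \in \Cc(R)$ and $v$ smooth \cite[Th\'eor\`eme 3.3]{DM78}.
\item[(CW)] An irreducible Casselman--Wallach representation of $\gp{G}$ is algebraically simple as a module over $\Sch(\gp{G})$ \cite[Theorem 11.8.2]{Wal92}; see also \cite[\S 1]{BK14}.
\end{itemize}

\begin{lemma} \label{lem: Dual}
We have $\widetilde{V} = \left\{ \lambda \circ \pi(f) \ \middle| \ f \in \Sch(\gp{G}) \right\}$.
\end{lemma}
\begin{proof}
Each $\lambda \circ \pi(f)$ lies in $\widetilde{V}$. This is clear for non-archimedean $\F$. Otherwise $V$ and $\widetilde{V}$ are the smooth vectors of a Hilbert representation and of its dual, and $\lambda$ is bounded by a Sobolev norm. Moving the derivatives onto $f$, we see that $f \mapsto \lambda \circ \pi(f)$ is a continuous equivariant map from $\Sch(\gp{G})$ to the dual Hilbert space, so its values are smooth vectors. The image is a non-zero $\Sch(\gp{G})$-submodule of $\widetilde{V}$, and (CW) applies.
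\end{proof}

\subsection{The Two Spaces and the Two Transforms}
\label{sec: Defs}

For $\Phi \in \Sch(\Mat_n(\F))$, $v \in V$ and a continuous functional $\ell$ on $V$, we introduce two functions of $t \in \F^{\times}$:
$$ \Zf(\Phi, v, \ell)(t) := \int_{\gp{G}_t} \Phi(g) \ell(\pi(g)v) \ud g, \qquad \Zf^*(\Phi, v, \ell)(t) := \int_{\gp{G}_t} \widehat{\Phi}(g) \ell(\pi(g^{-1})v) \ud g. $$
The fibre $\gp{G}_t$ is closed in $\Mat_n(\F)$, and on it $g^{-1}$ is polynomial in the entries of $g$. By moderate growth both integrals converge absolutely and are continuous in $\Phi$.

For $x,y \in \gp{G}$ with $\det x = \det y$, put $\Phi^{x,y}(X) := \Phi(x^{-1}Xy)$. Its Fourier transform is $X \mapsto \widehat{\Phi}(y^{-1}Xx)$. The substitutions $g \mapsto xgy^{-1}$ and $g \mapsto ygx^{-1}$ give respectively
\begin{equation} \label{eq: Cov}
\Zf(\Phi^{x,y}, \pi(y)v, \ell) = \Zf(\Phi, v, \ell \circ \pi(x)), \qquad \Zf^*(\Phi^{x,y}, \pi(y)v, \ell) = \Zf^*(\Phi, v, \ell \circ \pi(x)).
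\end{equation}

\begin{definition} \label{def: Spaces}
(1) The space $\Sch_{\pi}(\F^{\times})$ is spanned by the functions $\abs{\cdot}^{n/2} \Zf(\Phi, v, \widetilde{v})$ with $\widetilde{v} \in \widetilde{V}$. The linear map $\Four_{\pi}$ sends such a function to $\abs{\cdot}^{n/2} \Zf^*(\Phi, v, \widetilde{v})$.

\noindent (2) Let $n \geq 2$. For $0 \leq j \leq n-2$ put
$$ I_j(v)(t) := \int_{\F^j} W_v(a(t) l(x)) \ud x, \qquad \VH(\pi,j) := \left\{ \abs{\cdot}^{\frac{1-n}{2}} I_j(v) \ \middle| \ v \in V \right\}. $$
These spaces coincide by Lemma \ref{lem: Exchange} below, and are denoted by $\VH(\pi)$. The map $\VH_{\pi}$ sends the function $\abs{\cdot}^{\frac{1-n}{2}} I_{n-2}(v)$ to $t \mapsto \abs{t}^{\frac{3-n}{2}} W_v(b(t))$, where
$$ b(t) := \begin{pmatrix} 0 & 1_{n-1} \\ \tau^{-1} & 0 \end{pmatrix} \in \gp{G}_{1/t}, \qquad \tau := (-1)^{n-1} t. $$
\end{definition}

Part (2) is \cite[Definition 2.2]{SW26} written out, since $b(t) = w_n \diag(\tau^{-1}, w_{n-1})$ for the anti-diagonal permutation matrices $w_n, w_{n-1}$. The convention of \cite{SW26} for $\widehat{\Phi}$ differs from ours by a transposition, which disappears upon integration over $\gp{G}_t$. The equations \eqref{eq: RSFE} and \eqref{eq: GJFE} ensure that the two maps are well defined, and play no other role in the proof.

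If $n=1$ and $\pi = \chi$, one defines $\VH(\chi) = \chi \cdot \Sch(\F)$ and $\VH_{\chi}(\chi \Phi) = \chi^{-1} \abs{\cdot} \widehat{\Phi}$, so that Theorem \ref{thm: Main} holds by definition. We assume $n \geq 2$ from now on.

\begin{lemma} \label{lem: Exchange}
For fixed $t$ and $0 \leq j \leq n-2$, the integral $p_j(v) := \int_{\F^j} \abs{W_v(a(t)l(x))} \ud x$ is finite and defines a continuous semi-norm on $V$. The space $\VH(\pi,j)$ does not depend on $j$.
\end{lemma}
\begin{proof}
The assertion on $p_0$ is clear. Let $j \geq 1$ and argue by induction. For $v \in V$ and $\alpha \in \Sch(\F)$ put
$$ v' := \int_{\F} \alpha(y) \pi(1 + yE_{1,j+2}) v \ud y, \qquad v'' := \int_{\F} \widehat{\alpha}(z) \pi(1 + zE_{j+1,1}) v \ud z. $$
By (DM) the vectors $v'$ span $V$, and so do the vectors $v''$. Conjugation by $a(t)l(x)$ takes $1 + yE_{1,j+2}$ to an element of $\gp{N}$ at which $\theta$ equals $\psi(x_j y)$. Hence
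\begin{equation} \label{eq: Exchange}
W_{v'}(a(t)l(x)) = \widehat{\alpha}(x_j) W_v(a(t)l(x)), \qquad x \in \F^j.
\end{equation}
It follows that $p_j(v') = \int_{\F} \abs{\widehat{\alpha}(z)} \, p_{j-1}(\pi(1+zE_{j+1,1})v) \ud z$, which is finite by moderate growth. So $p_j$ is finite on $V$. Being a supremum of continuous semi-norms, it is continuous by Banach--Steinhaus. Integrating \eqref{eq: Exchange} gives $I_j(v') = I_{j-1}(v'')$, whence $\VH(\pi,j) = \VH(\pi,j-1)$.
\end{proof}

\section{Equivalence of Definitions: First Inclusion and the Transforms}
\label{sec: VHtoS}

\subsection{A Partial Fourier Transform}

Let $\mathcal{P} \subset \Mat_n(\F)$ be the affine space of matrices with last row $(0,\dots,0,1)$. For $\Phi \in \Sch(\Mat_n(\F))$ we define
$$ \Phi^{\sharp}(g) := \int_{\mathcal{P}} \Phi(Xg) \theta(X) \ud X, \qquad g \in \gp{G}. $$
Since $\theta(X)$ does not involve the first column of $X$, rescaling that column gives
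\begin{equation} \label{eq: Scale}
\Phi^{\sharp}(a(t)g) = \abs{t}^{1-n} \Phi^{\sharp}(g).
\end{equation}

\begin{lemma} \label{lem: Ext}
For every $f \in \Cc(\gp{H})$ there is $\Phi \in \Sch(\Mat_n(\F))$ such that
\begin{equation} \label{eq: Match}
\Phi^{\sharp}(h) = \int_{\F^{n-2}} f(l(x)h) \ud x, \qquad \forall \ h \in \gp{H}.
\end{equation}
\end{lemma}
\begin{proof}
As $\Phi$ varies, its partial Fourier transform
$$ \Psi(Q,r) := \int_{\Mat_{(n-1) \times n}(\F)} \Phi \begin{pmatrix} Y \\ r \end{pmatrix} \psi(\Tr(YQ)) \ud Y $$
runs through all Schwartz functions on $\Mat_{n \times (n-1)}(\F) \times \Mat_{1 \times n}(\F)$. A linear change of variables gives
$$ \Phi^{\sharp}(h) = \Psi(\iota(h)), \qquad \iota(h) := (\text{last } n-1 \text{ columns of } h^{-1}, \ \text{last row of } h). $$
For $k \in \gp{H}$, we have $\iota(kh) = \iota(h)$ exactly when $k$ has the same last $n-1$ columns and last row as $1_n$, that is, when $k \in l(\F^{n-2})$. Thus the right hand side of \eqref{eq: Match}, call it $f_0(h)$, depends only on $\iota(h)$. It vanishes unless $\iota(h)$ lies in the compact set $C := \iota(\mathrm{supp} f)$. We only have to extend it from $\iota(\gp{H})$ to a test function $\Psi$.

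Let $z_0$ be a column vector. On the open set $\Omega$ where $\det(z_0 \,|\, Q) \neq 0$, define an analytic map to $\gp{H}$ by
$$ \sigma(Q,r) := (z \,|\, Q)^{-1}, \qquad z := \frac{z_0 - (rz_0) q}{\det(z_0 \,|\, Q)}, $$
where $q$ is the last column of $Q$. At a point of $\iota(\gp{H}) \cap \Omega$ we have $rQ = (0,\dots,0,1)$, hence $rz=0$ and $\iota(\sigma(Q,r)) = (Q,r)$. Since $Q$ has rank $n-1$ on $C$, finitely many such sets $\Omega_i$ cover $C$. Choose $\xi_i \in \Cc(\Omega_i)$ with sum $1$ on $C$. Then $\Psi := \sum_i \xi_i \cdot (f_0 \circ \sigma_i)$ satisfies $\Psi \circ \iota = f_0$.
\end{proof}

\begin{lemma} \label{lem: Inv}
(1) For $g \in \gp{G}$ we have
$$ \int_{\gp{N}} \Phi^{\sharp}(ug) \theta(u) \ud u = \int_{\gp{N}} \Phi(ug) \theta(u) \ud u. $$

\noindent (2) For $h \in \gp{H}$, $t \in \F^{\times}$ and $\tau = (-1)^{n-1}t$ we have
$$ \int_{\F^{n-1}} \widehat{\Phi} \left( (b(t) l(x) h)^{-1} \right) \psi(\tau x_{n-1}) \ud x = \abs{t}^{1-n} \int_{\F} \Phi^{\sharp}((1+zE_{n,1})h) \psi(\tau z) \ud z. $$
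\end{lemma}
\begin{proof}
Replacing $\Phi$ by a right translate, we may assume $g=h=1$.

\noindent (1) The substitution $X \mapsto Xu$ in $\mathcal{P}$ gives
$$ \Phi^{\sharp}(u^{-1}) \theta(u^{-1}) = \int_{\mathcal{P}} \Phi(X) \theta(X) \, \psi \Big( \sum_{1 \leq k \leq i < n} (X_{i,k} - \delta_{i,k}) u_{k,i+1} \Big) \ud X. $$
The $u_{k,i+1}$ are exactly the coordinates of $u \in \gp{N}$, and the equations $X_{i,k} = \delta_{i,k}$ cut out $\gp{N}$ in $\mathcal{P}$. So this is a Schwartz function of $u$, whose integral is $\int_{\gp{N}} \Phi(X) \theta(X) \ud X$ by Fourier inversion.

\noindent (2) With $y := -\tau x$ we have $(b(t)l(x))^{-1} = \left( \begin{smallmatrix} 0 & \tau \\ 1_{n-1} & y \end{smallmatrix} \right)$. The left hand side is therefore
$$ \abs{t}^{1-n} \int_{\F^{n-1}} \left( \int_{\Mat_n(\F)} \Phi(X) \theta(X) \, \psi \Big( \tau X_{n,1} + \sum_{i=1}^{n-1} X_{n,i+1} y_i - y_{n-1} \Big) \ud X \right) \ud y. $$
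By Fourier inversion, it equals $\abs{t}^{1-n}$ times the integral of $\Phi(X) \theta(X) \psi(\tau z)$ over the matrices $X$ with last row of the form $(z,0,\dots,0,1)$. For given $z$ these matrices form $\mathcal{P} \cdot (1+zE_{n,1})$. Right multiplication by $1+zE_{n,1}$ only adds a multiple of the last column to the first, so it preserves $\theta$ and the measure. We get the right hand side.
\end{proof}

\subsection{\texorpdfstring{$\abs{\cdot}^{1/2} \cdot \VH(\pi,n-2) \subseteq \Sch_{\pi}(\F^{\times})$}{The First Inclusion}}

\begin{proposition} \label{prop: Match}
Suppose $f$ and $\Phi$ satisfy \eqref{eq: Match}. For $v \in V$ and $w := \int_{\gp{H}} f(h) \pi(h) v \ud h$ we have
$$ \Zf(\Phi, v, \lambda)(t) = \abs{t}^{1-n} I_{n-2}(w)(t), \qquad \Zf^*(\Phi, v, \lambda)(t) = \abs{t}^{1-n} W_w(b(t)). $$
\end{proposition}
\begin{proof}
By \eqref{eq: Scale} and \eqref{eq: Match} we have
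$$ \int_{\gp{G}_t} \Phi^{\sharp}(g) W_v(g) \ud g = \abs{t}^{1-n} \int_{\gp{H}} f(h) \int_{\F^{n-2}} W_v(a(t) l(-x) h) \ud x \ud h = \abs{t}^{1-n} I_{n-2}(w)(t), $$
and these integrals converge absolutely by Lemma \ref{lem: Exchange}. On the left, integrate first along the cosets $\gp{N}g$. Since $W_v(ug) = \theta(u)W_v(g)$, Lemma \ref{lem: Inv} (1) allows us to replace $\Phi^{\sharp}$ by $\Phi$. This is the first formula.

The second formula is the equality of absolutely convergent integrals
\begin{equation} \label{eq: Dual}
\int_{\gp{H}} \widehat{\Phi} \left( (b(t)h)^{-1} \right) W_v(b(t)h) \ud h = \abs{t}^{1-n} \int_{\gp{H}} f(h) W_v(b(t)h) \ud h.
\end{equation}
For $x \in \F^{n-1}$ we have $b(t) l(x) b(t)^{-1} = \left( \begin{smallmatrix} 1_{n-1} & \tau x \\ 0 & 1 \end{smallmatrix} \right)$, so that $W_v(b(t)l(x)h) = \psi(\tau x_{n-1}) W_v(b(t)h)$. Integrating first along the cosets $l(\F^{n-1})h$, we reduce \eqref{eq: Dual} to
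$$ \int_{\F^{n-1}} \widehat{\Phi} \left( (b(t) l(x) h)^{-1} \right) \psi(\tau x_{n-1}) \ud x = \abs{t}^{1-n} \int_{\F^{n-1}} f(l(x)h) \psi(\tau x_{n-1}) \ud x. $$
This is Lemma \ref{lem: Inv} (2) with \eqref{eq: Match} inserted.
\end{proof}

\begin{corollary} \label{cor: VHtoS}
If $\varphi \in \VH(\pi)$, then $\abs{\cdot}^{1/2} \varphi \in \Sch_{\pi}(\F^{\times})$ and $\Four_{\pi}(\abs{\cdot}^{1/2} \varphi) = \abs{\cdot}^{-1/2} \VH_{\pi}(\varphi)$.
\end{corollary}
\begin{proof}
By (DM) the vectors $w$ of Proposition \ref{prop: Match} span $V$, so we may take $\varphi = \abs{\cdot}^{\frac{1-n}{2}} I_{n-2}(w)$ for such a $w$. With $\Phi$ given by Lemma \ref{lem: Ext}, the proposition says
$$ \abs{\cdot}^{1/2} \varphi = \abs{\cdot}^{n/2} \Zf(\Phi,v,\lambda), \qquad \abs{\cdot}^{-1/2} \VH_{\pi}(\varphi) = \abs{\cdot}^{n/2} \Zf^*(\Phi,v,\lambda). $$
It remains to trade $\lambda$ for elements of $\widetilde{V}$, simultaneously in $\Zf$ and $\Zf^*$.

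For non-archimedean $\F$, we have $\Phi^{x,x} = \Phi$ and $\pi(x)v=v$ for all $x$ in some compact open subgroup of $\gp{G}$. By \eqref{eq: Cov} we may replace $\lambda$ by its average over this subgroup, which lies in $\widetilde{V}$.

For archimedean $\F$, (DM) gives a finite sum $\Phi = \sum_i \int_{\gp{H}} f_i(x) \Phi_i^{x,1} \ud x$ with $f_i \in \Cc(\gp{H})$. By \eqref{eq: Cov} we get $\Zf(\Phi,v,\lambda) = \sum_i \Zf(\Phi_i, v, \lambda \circ \pi(f_i))$, and likewise for $\Zf^*$. As the center acts by scalars and the product map $\F^{\times} \times \gp{H} \to \gp{G}$ is a submersion, $\pi(f_i) = \pi(f_i')$ for some $f_i' \in \Cc(\gp{G})$. Hence $\lambda \circ \pi(f_i) \in \widetilde{V}$ by Lemma \ref{lem: Dual}.
\end{proof}

\section{Equivalence of Definitions: Second Inclusion}
\label{sec: StoVH}

\subsection{Fibre Integrals of Whittaker Functions}

\begin{proposition} \label{prop: Iwasawa}
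There is a continuous bilinear map $T: \Sch(\Mat_n(\F)) \times V \to V$ such that
$$ \Zf(\Phi, v, \lambda)(t) = \abs{t}^{1-n} W_{T(\Phi,v)}(a(t)), \qquad \forall \ t \in \F^{\times}. $$
\end{proposition}
\begin{proof}
Use the Iwasawa decomposition $\gp{H} = \gp{N} \gp{D} \gp{K}$, with $\gp{K}$ compact and Haar measure $\delta(m)^{-1} \ud u \ud m \ud k$. Here $\delta$ is the modular character, and $\gp{D}$ consists of $m = \diag(m_1,\dots,m_n)$ with $m_1 = (m_2 \cdots m_n)^{-1}$. Moving $a(t)$ across $\gp{N}$ gives
$$ \Zf(\Phi,v,\lambda)(t) = \abs{t}^{1-n} \int_{\gp{D} \times \gp{K}} \left( \delta(m)^{-1} \int_{\gp{N}} \Phi(u a(t) m k) \theta(u) \ud u \right) W_v(a(t)mk) \ud m \ud k. $$
Define, by integration over the upper triangular matrices $X$ with $X_{i,i} = y_i$ for $2 \leq i \leq n$,
$$ \Psi_k(x; y_2,\dots,y_n; z_2,\dots,z_n) := \int \Phi(Xk) \, \psi \Big( -xX_{1,1} + \sum_{i=2}^n z_i X_{i-1,i} \Big) \ud X. $$
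This is obtained from $\Phi$ by translation, restrictions and a partial Fourier transform. Hence $\Psi_k \in \Sch(\F^{2n-1})$ depends continuously on $\Phi$, uniformly in $k$. Put $\Theta(x,m,k) := \Psi_k(x; m_2,\dots,m_n; m_2^{-1},\dots,m_n^{-1})$.

The matrix $X = ua(t)m$ has diagonal $(tm_1, m_2, \dots, m_n)$, and $X_{i,j} = u_{i,j}m_j$ for $i<j$. By Fourier inversion in $X_{1,1}$, the expression in parentheses above equals
$$ \mu(m) \int_{\F} \Theta(x,m,k) \psi(t m_1 x) \ud x, \qquad \mu(m) := \delta(m)^{-1} \prod_{j=2}^n \abs{m_j}^{1-j}. $$
Moreover $\psi(tm_1x) W_v(a(t)mk) = W_v(a(t)(1+m_1xE_{1,2})mk)$. So the required formula holds with
$$ T(\Phi,v) := \int_{\F \times \gp{D} \times \gp{K}} \mu(m) \Theta(x,m,k) \, \pi \left( (1+m_1xE_{1,2})mk \right) v \ud x \ud m \ud k, $$
provided this integral converges. Let $R := 1 + \abs{x} + \sum_{i \geq 2} (\abs{m_i} + \abs{m_i}^{-1})$. For non-archimedean $\F$, the function $\Theta$ vanishes for large $R$, so it has compact support. For archimedean $\F$ and every $A$, we have $\abs{\Theta} \leq \nu_A(\Phi) R^{-A}$ with a continuous semi-norm $\nu_A$, while $\mu(m)$ and $\Norm{(1+m_1xE_{1,2})mk}$ grow at most polynomially in $R$. Convergence and continuity follow from moderate growth.
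\end{proof}

\subsection{\texorpdfstring{$\Sch_{\pi}(\F^{\times}) \subseteq \abs{\cdot}^{1/2} \cdot \VH(\pi,0)$}{The Second Inclusion}}

\begin{corollary} \label{cor: StoVH}
For $\Phi \in \Sch(\Mat_n(\F))$, $v \in V$ and $\widetilde{v} \in \widetilde{V}$ we have $\abs{\cdot}^{n/2} \Zf(\Phi,v,\widetilde{v}) \in \abs{\cdot}^{1/2} \cdot \VH(\pi,0)$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem: Dual} we can write $\widetilde{v} = \lambda \circ \pi(f)$ with $f \in \Sch(\gp{G})$. The integral
$$ w := \int_{\gp{G}} f(x) \, T(\Phi^{x,x}, \pi(x)v) \ud x $$
converges in $V$, by the continuity of $T$ and moderate growth. Fubini's theorem, \eqref{eq: Cov} and Proposition \ref{prop: Iwasawa} now give
\[ \Zf(\Phi,v,\widetilde{v})(t) = \int_{\gp{G}} f(x) \, \Zf(\Phi^{x,x}, \pi(x)v, \lambda)(t) \ud x = \abs{t}^{1-n} W_w(a(t)) = \abs{t}^{1-n} I_0(w)(t). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Main}]
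We have $\VH(\pi,0) = \VH(\pi,n-2)$ by Lemma \ref{lem: Exchange}. Corollaries \ref{cor: VHtoS} and \ref{cor: StoVH} are then the two inclusions in (1), and Corollary \ref{cor: VHtoS} contains (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK14}
{\sc Bernstein, J., and Kr\"otz, B.}
Smooth Fr\'echet globalizations of Harish-Chandra modules.
{\em Israel J. Math. 199} (2014), 45--111.

\bibitem{DM78}
{\sc Dixmier, J., and Malliavin, P.}
Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables.
{\em Bull. Sci. Math. (2) 102} (1978), 307--330.

\bibitem{Do20}
{\sc Dor, G.}
Exotic monoidal structures and abstractly automorphic representations for $\mathrm{GL}(2)$.
arXiv:2011.03313.

\bibitem{GJ72}
{\sc Godement, R., and Jacquet, H.}
{\em Zeta Functions of Simple Algebras}.
Lecture Notes in Mathematics 260. Springer-Verlag, 1972.

\bibitem{J09}
{\sc Jacquet, H.}
Archimedean Rankin--Selberg integrals.
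In {\em Automorphic Forms and $L$-functions II. Local Aspects}, Contemp. Math. 489. Amer. Math. Soc., 2009, pp.~57--172.

\bibitem{JPS79}
{\sc Jacquet, H., Piatetski-Shapiro, I.~I., and Shalika, J.}
Automorphic forms on $\mathrm{GL}(3)$ I, II.
{\em Ann. of Math. 109} (1979), 169--258.

\bibitem{JPS83}
{\sc Jacquet, H., Piatetski-Shapiro, I.~I., and Shalika, J.}
Rankin--Selberg convolutions.
{\em Amer. J. Math. 105} (1983), 367--464.

\bibitem{JS90}
{\sc Jacquet, H., and Shalika, J.}
Rankin--Selberg convolutions: Archimedean theory.
In {\em Festschrift in Honor of I. I. Piatetski-Shapiro, Part I}. Weizmann Science Press, 1990, pp.~125--207.

\bibitem{JLi25}
{\sc Jiang, D., and Li, Z.}
The Voronoi summation formula for $\mathrm{GL}_n$ and the Godement--Jacquet kernels.
{\em Math. Z. 309} (2025), Paper No. 62. arXiv:2306.02554.

\bibitem{JiL22}
{\sc Jiang, D., and Luo, Z.}
Certain Fourier operators on $\mathrm{GL}_1$ and local Langlands gamma functions.
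{\em Pacific J. Math. 318} (2022), 339--374.

\bibitem{JiL23}
{\sc Jiang, D., and Luo, Z.}
Certain Fourier operators and their associated Poisson summation formulae on $\mathrm{GL}_1$.
{\em Pacific J. Math. 326} (2023), 301--372.

\bibitem{SW26}
{\sc Shen, Z., and Wu, H.}
Voronoi--Hankel transforms. With an appendix by D. Jiang, Z. Luo, Z. Shen and H. Wu.
arXiv:2606.04336.

\bibitem{Wal92}
{\sc Wallach, N.~R.}
{\em Real Reductive Groups II}.
Pure and Applied Mathematics 132-II. Academic Press, 1992.

\end{thebibliography}

\end{document}
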